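\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{para}[equation]{}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}[1]{\Z/{#1}\Z}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\qform}[1]{{\left\langle{#1}\right\rangle}}

\title{The degree 5 invariant of $E_8$ on Tits's construction}
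\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

All fields in this note, including the base field $k$, have characteristic 0. The symbols $G_2$, $F_4$, $E_8$ stand for split groups over $\Q$, and we identify a $k$-group of type $E_8$ with its class in $H^1(k,E_8)$. Let $H^1(k,E_8)_0$ be the set of classes whose Rost invariant has odd order. Semenov \cite[Theorem~8.7]{S} constructed maps
\[
u \colon H^1(k,E_8)_0 \to H^5(k,\Zm2),
\]
compatible with all field extensions, such that:
\begin{equation} \label{odd}
\parbox{4in}{\emph{$u$ vanishes precisely on the groups that become split over some extension of odd degree.}}
\end{equation}
We use nothing else about $u$.

Tits's construction attaches to each Albert algebra $A$ a group $t(A)$ in $H^1(k,E_8)_0$. The main result of Garibaldi and Semenov \cite[Prop.~2.6]{GS} is the formula
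\[
u(t(A)) = f_5(A).
\]

Our aim is to give an elementary proof of this formula, which is Theorem~\ref{main} below. After an extension of degree 1 or 3, the algebra $A$ is described by five scalars. We deduce from Hilbert's Theorem 90 that $t(A)$ is split as soon as one of the scalars equals 1. The only nonzero invariant of degree 5 that vanishes in all these cases is the cup product of the five scalars, and that is $f_5$. A comparison with the original argument follows the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Albert algebras and Tits's construction}

\begin{para} \label{albert}
For an octonion or Albert algebra $B$, let $B^\circ$ be its subspace of trace zero elements. Take an octonion $k$-algebra $O$ and a nondegenerate quadratic form $\Gamma$ on $k^3$. Conjugation on $O$ and the involution on $M_3(k)$ adjoint to $\Gamma$ give an involution on $O \otimes M_3(k)$. Its fixed elements, with the product $\frac12(xy+yx)$, form the Albert algebra
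\begin{equation} \label{herm}
\Her(O,\Gamma) = \Sym(\Gamma) \oplus \bigl(O^\circ \otimes \Skew(\Gamma)\bigr).
\end{equation}
Here $\Sym(\Gamma)$ and $\Skew(\Gamma)$ consist of the self-adjoint and the skew-adjoint matrices. The group $\Aut(O) \times \SO(\Gamma)$ acts on this algebra by automorphisms, and replacing $\Gamma$ by a similar form does not change its isomorphism class.

For $a = (a_1,\dots,a_5) \in (k^\times)^5$, let $O(a)$ be the octonion algebra with norm $\qform{1,-a_1} \otimes \qform{1,-a_2} \otimes \qform{1,-a_3}$, and set
\[
A(a) := \Her\bigl(O(a), \qform{1,-a_4,-a_5}\bigr).
\]
Up to isomorphism, $A(a)$ depends only on the square classes of the $a_i$. We need three standard facts, for which see \cite[\S\S37, 40]{KMRT} and \cite[Chap.~5]{SV}.
\begin{enumerate}
\item Every Albert algebra becomes isomorphic to some $A(a)$ over an extension of degree 1 or 3.
\item If $O$ is split, then so is $\Her(O,\Gamma)$.
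\item The invariants $f_d \colon H^1(*,F_4) \to H^d(*,\Zm2)$ for $d = 3, 5$ satisfy $f_d(A(a)) = (a_1) \cdots (a_d)$.
\end{enumerate}
\end{para}

\begin{para} \label{tits}
Let $C$ be the split octonion $\Q$-algebra, put $\Gamma_0 := \qform{1,-1,-1}$, and let $J := \Her(C,\Gamma_0)$. Then $G_2 = \Aut(C)$ and $F_4 = \Aut(J)$. Tits \cite{T} realized the split Lie algebra of type $E_8$ as
\begin{equation} \label{e8}
\mathfrak{e}_8 = \mathfrak{g}_2 \oplus \mathfrak{f}_4 \oplus (C^\circ \otimes J^\circ).
\end{equation}
The natural action of $G_2 \times F_4$ on the right side preserves the bracket, and so embeds $G_2 \times F_4$ in $E_8$. We will not need the formula for the bracket.
\end{para}

\begin{defn}[{\cite[2.3]{GS}}] \label{tdef}
For an Albert $k$-algebra $A$, let $O$ be the octonion algebra whose norm has Arason invariant $f_3(A)$. The group $t(A)$ is the image of $(O,A)$ under
\[
H^1(k,G_2) \times H^1(k,F_4) \to H^1(k,E_8).
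\]
\end{defn}

For $A = A(a)$, the octonion algebra in question is $O(a)$. The map $t$ commutes with field extensions. It takes values in $H^1(k,E_8)_0$ by \cite[11.6]{G}, or by the remark after Theorem~\ref{main}.

\begin{eg} \label{real}
\emph{For $k = \R$ and $A = A(-1,\dots,-1)$, the group $t(A)$ is not split.} Here $A$ consists of the hermitian matrices over the division octonions. The form $\tr(x^2)$ on $A$ is positive definite, so $\Aut(A)(\R)$ is compact. By construction, $\Aut(A)$ is a subgroup of $t(A)$. Every compact subgroup of the split group $E_8(\R)$ lies in a maximal one, and the latter has Lie algebra $\mathfrak{so}_{16}$ \cite[Chaps.~VI, X]{H}. So if $t(A)$ were split, $\mathfrak{f}_4$ would have a faithful complex representation of dimension 16. But its smallest nontrivial representation has dimension 26.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The diagonal $G_2$ in $E_8$}

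The action of $\Aut(C)$ on $J = \Her(C,\Gamma_0)$ is an embedding $j \colon G_2 \to F_4$. Thus $E_8$ contains two commuting copies of $G_2$, and we consider their diagonal
\[
\Delta := \{ (g, j(g)) \mid g \in G_2 \} \subset G_2 \times j(G_2) \subset G_2 \times F_4 \subset E_8.
\]

\begin{prop} \label{sl7}
The group $\Delta$ lies in a $\Q$-subgroup of $E_8$ isomorphic to $\SL_7$.
\end{prop}

\begin{proof}
We work over $\Q$, and begin by placing $G_2 \times j(G_2)$ in a split $\Spin_{14}$. Since $\Gamma_0$ is isotropic, the subgroup $\SO(\Gamma_0)$ of $F_4$ contains a split torus $S$ of rank 1. The centralizer $L$ of $S$ in $E_8$ is a split Levi subgroup, and it contains $G_2 \times j(G_2)$.

The weights of $S$ on $\Q^3$ are $-1, 0, 1$, so its fixed subspaces in $\Sym(\Gamma_0)$ and $\Skew(\Gamma_0)$ have dimensions 2 and 1. By \eqref{herm}, we have $\dim J^S = 2+7$, hence $\dim (J^\circ)^S = 8$. Now \eqref{e8} gives
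\[
\dim L = \dim \mathfrak{e}_8^S = 14 + \dim \mathfrak{f}_4^S + 7 \cdot 8.
\]
As $\mathfrak{f}_4^S$ contains $\Lie j(G_2)$, its dimension is between 14 and 52. So the number of roots of $L$, namely $\dim L - 8$, is between 76 and 114. Among the proper subdiagrams of the Dynkin diagram of $E_8$, the diagram $E_7$ gives 126 roots, $D_7$ gives 84, and all others give at most 74 (the value for $E_6 \times A_1$). Hence $L$ has type $D_7$. Because $E_8$ is simply connected, the derived group of $L$ is $\Spin(V,q)$ for a 14-dimensional hyperbolic space $(V,q)$. It contains the semisimple group $G_2 \times j(G_2)$.

Next we decompose $V$ under $G_2 \times j(G_2)$. Both factors act nontrivially, since $\Spin(V,q) \to \SO(V,q)$ has finite kernel. The unique smallest nontrivial irreducible representation of $G_2$ is $C^\circ$, of dimension 7, so an irreducible summand on which both factors act nontrivially would have dimension at least 49. Therefore $V = C^\circ \oplus C^\circ$, where each factor acts naturally on one summand and trivially on the other. By Schur's lemma,
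\[
q(x,y) = c_1\, n(x) + c_2\, n(y)
\]
for some $c_1, c_2 \in \Q^\times$, where $n$ is the norm on $C^\circ$. Modulo squares, the determinant of this form is $c_1c_2$. It is also $(-1)^7$, because $q$ is hyperbolic. Thus $c_1 = -c^2 c_2$ for some $c \in \Q^\times$.

It follows that
\[
\{ (x, cx) \mid x \in C^\circ \} \quad \text{and} \quad \{ (x, -cx) \mid x \in C^\circ \}
\]
are complementary totally isotropic subspaces of $V$, and $\Delta$ preserves each of them. The subgroup of $\Spin(V,q)$ preserving both is a split Levi subgroup of type $A_6$. Its derived group is $\SL_7$ and contains $\Delta$.
\end{proof}

\begin{cor} \label{split}
If some coordinate of $a \in (k^\times)^5$ is a square, then $t(A(a))$ is split.
\end{cor}

\begin{proof}
If $a_1$, $a_2$, or $a_3$ is a square, then $O(a)$ is split, and so is $A(a)$ by \ref{albert}(2). In this case $t(A(a))$ is the image of the trivial class.

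If $a_4$ or $a_5$ is a square, then the ternary form $\qform{1,-a_4,-a_5}$ is isotropic, hence similar to $\Gamma_0$. Choose a cocycle $z$ with values in $G_2$ that twists $C$ into $O(a)$. Then $j(z)$ twists $J$ into $\Her(O(a),\Gamma_0) \cong A(a)$. So $t(A(a))$ is the class of the cocycle $(z, j(z))$, which has values in $\Delta$. By Proposition~\ref{sl7} this class comes from $H^1(k,\SL_7)$, which is trivial by Hilbert's Theorem 90.
\end{proof}

The conclusion of the corollary is known: in \cite[Example~2.4]{GS} it is obtained by means of the Rost invariant. The objects in the proof of the proposition have also appeared before. Up to a scalar, $q$ is the Albert form that Allison \cite{A} attached to a tensor product of two octonion algebras in his study of isotropic Lie algebras of type $E_8$. The subgroup $G_2 \times G_2$ of $\Spin_{14}$ is used by Rost in \cite{R}. Petrov and Rigby \cite[\S2]{PR} find a related subalgebra of type $D_8$ by calculating with explicit brackets; the dimension count above takes the place of such calculations.

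%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The value of $u$ on $t(A)$}

\begin{para} \label{serre}
We recall the invariants of $(\Zm2)^5$ from \cite[Part~I, Theorem~16.4]{GMS}. Suppose given maps $v \colon (K^\times/K^{\times 2})^5 \to H^d(K,\Zm2)$, for all fields $K \supseteq \Q$, that are compatible with field extensions. Then there are unique $\lambda_I \in H^{d-|I|}(\Q,\Zm2)$ such that, for all $K$ and $a$,
\[
v(a) = \sum_{I \subseteq \{1,\dots,5\}} \lambda_I \cdot \prod_{i \in I} (a_i).
\]
(Cohomology in negative degrees is zero.)
\end{para}

\begin{thm}[Garibaldi--Semenov] \label{main}
If $A$ is any Albert algebra over a field $k$ of characteristic $0$, then $u(t(A)) = f_5(A)$ in $H^5(k,\Zm2)$.
\end{thm}

\begin{proof}
Restriction to an extension of odd degree is injective on cohomology mod 2. By \ref{albert}(1), it is therefore enough to treat the algebras $A(a)$.

Expand $v(a) := u(t(A(a)))$ as in \ref{serre}. Substituting $a_i = 1$ deletes the terms with $i \in I$ and leaves the others unchanged. By Corollary~\ref{split} and \eqref{odd}, the result is identically zero, so uniqueness gives $\lambda_I = 0$ whenever $i \notin I$. This holds for each $i$, hence
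\[
v(a) = \lambda \cdot (a_1) \cdots (a_5) \quad \text{for some } \lambda \in H^0(\Q,\Zm2) = \Zm2.
\]
The field $\R$ has no proper extension of odd degree, so Example~\ref{real} and \eqref{odd} show that $v$ is not zero. Thus $\lambda = 1$, and $v(a) = f_5(A(a))$ by \ref{albert}(3).
\end{proof}

\begin{rmk*}
The same argument shows that $t(A)$ lies in the domain of $u$. By Corollary~\ref{split}, the 2-primary part of the Rost invariant of $t(A(a))$ vanishes over $k(\sqrt{a_1})$. So it belongs to the 2-torsion subgroup $H^3(k,\Zm2)$ of $H^3(k,\Q/\Z(2))$, and \ref{serre} applies with $d = 3$. As before, only the coefficient with $|I| = 5$ can survive, and it has negative degree. Hence the 2-primary part is zero for $A(a)$, and then for every $A$ by \ref{albert}(1).
\end{rmk*}

The plan of expanding $u \circ t$ in a basis and fixing the last coefficient over $\R$ is taken from \cite{GS}. Eliminating coefficients by setting a variable equal to 1 is Serre's method from \cite{GMS}, which \cite{GS} also applies to $\Spin_{16}$.

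The proof of the formula in \cite{GS} relies on four results that are not needed here. The first is the theorem that an isotropic group of type $E_8$ with zero Rost invariant is split \cite[Prop.~12.1]{G}, which encompasses the triviality of the kernel of the Rost invariant for the split simply connected groups of types $D_7$, $E_6$, and $E_7$. It is replaced by Proposition~\ref{sl7}. The second is the theorem of Orlov, Vishik, and Voevodsky on the cohomology classes killed by a generic splitting field of a symbol \cite[Theorem~2.1]{OVV}. That step disappears, along with the residue calculations around it. The third is the classification of the mod 2 invariants of $F_4$, in place of which we use only the more basic statement \ref{serre}. The fourth is Jacobson's determination of the real forms produced by Tits's construction, for which Example~\ref{real} suffices.

\end{document}
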